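# A short proof that limsup is needed in the definition of topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just and Xin constructed a homeomorphism of a compact metric space, of finite entropy, for which the exponential growth rates of the spanning and separation numbers at a fixed scale both fail to converge. We prove their theorem in about a page. Our example is an explicit subshift over a finite alphabet. The only tool is the linear independence of orthogonal vectors.

## 1. Introduction

Let $F$ be a continuous self-map of a compact metric space $(X,D)$, and put
$$D_T(x,y)=\max_{0\le t<T}D(F^tx,F^ty).$$
Let $\operatorname{sep}(T,\varepsilon)$ be the largest size of a subset of $X$ whose distinct points are at $D_T$-distance at least $\varepsilon$. Let $\operatorname{span}(T,\varepsilon)$ be the smallest size of a set $S\subseteq X$ such that every point of $X$ is at $D_T$-distance less than $\varepsilon$ from some point of $S$. A maximal separated set is spanning, so $\operatorname{span}\le\operatorname{sep}$.

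The topological entropy, as defined by Bowen and Dinaburg, is
$$h(X,F)=\lim_{\varepsilon\to0}\ \limsup_{T\to\infty}\frac{\ln N(T,\varepsilon)}{T},$$
where $N$ is either $\operatorname{span}$ or $\operatorname{sep}$. Just and Xin showed that the limsup cannot be replaced by a limit.

**Theorem A** (Just and Xin [1, Theorem 2]; see also [2]). *There are a compact metric space $(X,D)$, a homeomorphism $F$ of $X$ with $h(X,F)<\infty$, and an $\varepsilon>0$ such that*
$$\liminf_{T\to\infty}\frac{\ln N(T,\varepsilon)}{T}<\limsup_{T\to\infty}\frac{\ln N(T,\varepsilon)}{T}$$
*both for $N=\operatorname{span}$ and for $N=\operatorname{sep}$.*

**Previous proofs.** The proof in [1] occupies Sections 5–10, about forty pages, which it shares with a companion theorem. It uses:

- several recursively chosen parameter sequences;
- a random colouring and a greedily built code at each scale;
- an infinite product of systems with specially designed metrics;
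- a seven-case analysis of the spanning numbers.

Just later presented an alternative view of the construction [3], and a simpler construction for spanning numbers [4], both based on joint work with Xin. I know of no other proofs. My comparisons and theorem numbers refer to [1], since I have seen only the abstract of the journal version [2] and the opening slides of [3] and [4].

**What is new.** We give a short, self-contained proof of the following sharper statement.

**Theorem B.** *There are a two-sided subshift $(X,\sigma)$ over a finite alphabet, and a metric $D$ inducing its usual topology, such that for every $\varepsilon\in(1,2]$ and every $n\in\{1,10,100,\dots\}$,*
$$\operatorname{span}(5n,\varepsilon)\ge 118^{5n}\qquad\text{and}\qquad \operatorname{sep}(n,\varepsilon)\le (n+1)^4\,100^{n}.$$

Theorem B implies Theorem A. Indeed, a two-sided subshift is compact, the shift $\sigma$ is a homeomorphism of it, and its entropy is at most the logarithm of the size of the alphabet. Since $\operatorname{span}\le\operatorname{sep}$, both choices of $N$ satisfy
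$$\liminf_{T\to\infty}\frac{\ln N(T,\varepsilon)}{T}\le\ln100<\ln118\le\limsup_{T\to\infty}\frac{\ln N(T,\varepsilon)}{T}.$$

The example also works on a whole interval of scales, whereas in [1] the scale $\varepsilon$ is exactly the diameter of the space. Because it is a subshift, it answers Question 2 of [1]. Section 2 contains the whole proof of Theorem B, and Section 3 records some by-products.

**The idea and its sources.** Write a message twice, once in red and once in blue, with a gap between the copies. At scale $\varepsilon$, the two copies together distinguish any two messages, but one colour alone distinguishes comparatively few. We allow only a sparse set of message lengths. Then some window lengths are just right for seeing both copies of a long message, while others are too short to cross the gap of any long message.

The idea of using a Ramsey-type colouring to distribute the separation of pairs over different time intervals comes from [1, Section 3]. We need only one fixed colouring, Nagy's colouring of pairs of triples [5]. The tensor-product argument is the one used by Lovász [6] and Haemers [7] to bound Shannon capacity. Treating a graph and its complement over two different fields follows Alon [8]. No result of these papers is assumed below.

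## 2. Proof of Theorem B

### The alphabet

Let $V$ be the set of vectors in $\{0,1\}^{100}$ that have exactly five ones, two of which are in the first two coordinates. Then $|V|=\binom{98}{3}=152096$, so
$$118^5<|V|^2<10^{12}.$$
For $u,v\in V$ we have
$$u\cdot u=5,\qquad\qquad u\cdot v\in\{2,3,4\}\quad\text{if }u\ne v. \tag{1}$$

The alphabet $A$ consists of a *blank* letter $0$ and, for each $v\in V$, a *red* letter $r(v)$ and a *blue* letter $b(v)$. The following pairs of letters are called *far*:

- any two letters of different kinds (blank, red, blue);
- $r(u)$ and $r(v)$, if $u\cdot v\equiv0\pmod 2$;
- $b(u)$ and $b(v)$, if $u\cdot v\equiv0\pmod 3$.

By (1), no letter is far from itself. Give far pairs distance $d=2$, and all other pairs of distinct letters distance $d=1$. The triangle inequality is automatic, so $d$ is a metric on $A$. Hence
$$D(x,y)=\max_{i\in\mathbb Z}\,2^{-|i|}\,d(x_i,y_i)$$
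is a metric on $A^{\mathbb Z}$ that induces the product topology.

### The subshift

For $n\in\{1,10,100,\dots\}$ and $w=(w_1,\dots,w_{2n})\in V^{2n}$, define a word of length $5n$ by
$$\widehat w\;=\;r(w_1)\cdots r(w_{2n})\ \underbrace{0\cdots0}_{n}\ b(w_1)\cdots b(w_{2n}).$$
We call the $n$ blanks its *gap*. Let $X$ be the closure of the set of all shifts of all the sequences
$$\cdots000\,\widehat w\,000\cdots. \tag{2}$$
Let $L_T$ be the set of words of length $T$ that occur in $X$. Since cylinder sets are open, these are exactly the subwords of length $T$ of the sequences (2). The *pattern* of a word records which of its positions are blank, red and blue.

Call two words of equal length *far* if their letters are far in at least one position. Fix $\varepsilon\in(1,2]$. In the definition of $D$, the terms with $i\neq0$ are at most $1$. Therefore
$$D_T(x,y)\ge\varepsilon\iff x_0\cdots x_{T-1}\ \text{ and }\ y_0\cdots y_{T-1}\ \text{ are far}. \tag{3}$$
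So $\operatorname{sep}(T,\varepsilon)$ is the largest number of pairwise far words in $L_T$. Likewise, $\operatorname{span}(T,\varepsilon)$ is the smallest size of a set $C\subseteq L_T$ such that no word of $L_T$ is far from all members of $C$.

From now on, $n$ is a power of $10$.

### The lower bound at time $5n$

We claim that, for $w\in V^{2n}$, the word $\widehat w$ is far from every other word of $L_{5n}$.

Suppose that $z\in L_{5n}$ is not far from $\widehat w$. Then $z$ has the same pattern as $\widehat w$. In particular, it comes from a sequence (2) whose gap has length $n$, and so $z=\widehat u$ for some $u\in V^{2n}$. If $u_i\ne w_i$ for some $i$, then $u_i\cdot w_i$ is divisible by $2$ or by $3$, by (1). Then the $i$-th red letters or the $i$-th blue letters of the two words are far, a contradiction. Hence $z=\widehat w$, which proves the claim.

Every set $C$ as above must therefore contain all the words $\widehat w$ with $w\in V^{2n}$. Thus
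$$\operatorname{span}(5n,\varepsilon)\ge|V|^{2n}\ge118^{5n}.$$

### The upper bound at time $n$

The pattern of a word in $L_n$ consists of five possibly empty runs: blank, red, blank, blue, blank. It is determined by the first four run lengths, so there are at most $(n+1)^4$ patterns. It therefore suffices to show that a set $E\subseteq L_n$ of pairwise far words *with a common pattern* has at most $100^n$ elements.

*Case 1: the pattern contains both red and blue.* Then it contains an entire gap. The length $m$ of this gap is a power of $10$ smaller than $n$, so $m\le n/10$. The pattern fixes both $m$ and the position of the gap. Each word of $E$ is then determined by the choice of $w\in V^{2m}$ in (2). Hence
$$|E|\le|V|^{2m}\le10^{12m}\le100^n.$$

*Case 2: the pattern contains at most one of the two colours.* Let $\ell\le n$ be the number of nonblank positions. If $\ell=0$, then $|E|\le1$. Otherwise put $p=2$ if the colour is red, and $p=3$ if it is blue. If the nonblank letters of $z\in E$ carry the vectors $v_1,\dots,v_\ell$, in this order, set
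$$f(z)=v_1\otimes\cdots\otimes v_\ell\in(\mathbb F_p^{100})^{\otimes\ell}\cong\mathbb F_p^{100^\ell}.$$
For $z,z'\in E$, the standard dot product is
$$f(z)\cdot f(z')=\prod_{i=1}^{\ell}(v_i\cdot v_i')\in\mathbb F_p .$$
If $z\ne z'$, then $z$ and $z'$ are far, so one of the factors is $0$. If $z=z'$, the product is $5^\ell\ne0$.

Taking the dot product of a relation $\sum_z c_zf(z)=0$ with $f(z')$ therefore gives $c_{z'}=0$. So the vectors $f(z)$, $z\in E$, are linearly independent, and $|E|\le100^\ell\le100^n$.

This proves Theorem B, and with it Theorem A. $\qquad\blacksquare$

## 3. By-products

Nothing in this section is needed for Theorems A and B.

### 3.1. Question 2 of Just and Xin

This question asks whether at least one of the two limits can fail to exist for a subshift with a metric of the following form. List the coordinates as $i_0,i_1,i_2,\ldots=0,1,-1,\ldots$. For $x\neq y$, let $j$ be least with $x_{i_j}\ne y_{i_j}$, and put
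$$D'(x,y)=k^{-j}\,d(x_{i_j},y_{i_j}),$$
where $d$ is a metric on the alphabet and $k\ge 2$ is an integer.

Our $d$ takes values in $\{0,1,2\}$, so $D'(x,y)=\max_{s\ge0}k^{-s}d(x_{i_s},y_{i_s})$. Thus $D'$ is a compatible metric that satisfies (3), and Theorem B holds for it. The answer is yes, and both limits can fail at once. To my knowledge this is new for separation numbers. For spanning numbers alone I claim no priority, in view of [4].

### 3.2. Each limit can fail without the other

Take any subshift and any metric $d$ on its alphabet with values in $\{0,1,2\}$, and define $D$ as in Section 2. Then only scales in $(1,2]$ can be exceptional. For $\delta>2$, both numbers equal $1$. For $0<\delta\le1$, choose $j$ with $2^{-j}<\delta$. Points that differ on $[0,T)$ have $D_T\ge1$, and points that agree on $[-j,T+j)$ have $D_T\le2^{-j}$. Hence
$$|L_T|\le\operatorname{span}(T,\delta)\le\operatorname{sep}(T,\delta)\le|L_{T+2j}|.$$
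Both growth rates then converge, because $\ln|L_T|$ is subadditive. So in the two examples below we need only consider $\varepsilon\in(1,2]$.

**Only the separation limit fails.** We use the added fixed point from [1, Section 1.2]. Add to $A$ a letter $*$ at distance $1$ from all other letters, and add the constant sequence of stars to $X$. Then $\operatorname{span}(T,\varepsilon)=1$, while $\operatorname{sep}(T,\varepsilon)$ is unchanged. The spanning limit now exists at every scale, and the separation limit fails at $\varepsilon$. (Theorem 3 of [1] gives such an example with further properties, such as transitivity, which we do not claim.)

**Only the spanning limit fails.** Four letters $0,a,b,*$ suffice. Declare all pairs of distinct letters far, except $\{*,a\}$ and $\{*,b\}$. Take the subshift generated by the sequences
$$\cdots00\,w\,00\cdots\qquad(w\in\{a,b\}^n,\ \ n=1,10,100,\dots)$$
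together with $\cdots00{*}{*}\cdots$ and $\cdots{*}{*}00\cdots$.

The words of $\{a,b\}^T\subseteq L_T$ are pairwise far, and $|L_T|\le(T+1)^22^T+2T$. So the separation limit exists and equals $\ln2$.

Now let $n$ be a power of $10$. A word of the subshift that begins and ends with $0$ contains no star. Hence each word $0w0$ with $w\in\{a,b\}^n$ is far from all other words of $L_{n+2}$, which gives
$$\operatorname{span}(n+2,\varepsilon)\ge2^n.$$

On the other hand, let $C\subseteq L_n$ consist of:

- the $2n$ words of the form $0^i{*}^{n-i}$ or ${*}^{n-i}0^i$;
- the words $0^iw0^j\in L_n$ with $i,j\ge1$ and $w$ a nonempty word in $a,b$.

Words of the second kind have $|w|\le n/10$. Every word of $L_n\setminus C$ has the form $0^iu$ or $u0^i$ with $u\in\{a,b\}^{n-i}$, so it is not far from the corresponding word of the first kind. Thus
$$\operatorname{span}(n,\varepsilon)\le2n+n^22^{n/10}.$$
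The spanning limit therefore fails at $\varepsilon$, while the separation limit exists at every scale. This proves Theorem 4 of [1] in full.
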